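\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }\ignorespaces}
  {\hspace*{\fill}$\Box$\medskip}

\newcommand{\Ball}[1]{{\mathbf B}_{#1}}
\newcommand{\Ballpq}[2]{\Ball{#1}+\delta\Ball{#2}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\EXP}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\EMN}{\EXP{M_n}}
\newcommand{\Nside}{N_{\mathrm{side}}}
\newcommand{\Ndisc}{N_{\mathrm{disc}}}
\newcommand{\Ncorner}{N_{\mathrm{corner}}}

\begin{document}
\title{A Short Proof of the Smoothed Bounds on the Expected Number of Maximal Points in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point of a planar set is \emph{maximal} if no other point of the set lies above it and to its right. Let $\Ballpq pq$ be the distribution of a uniform point of the unit $L_p$ ball, displaced by uniform noise from the $L_q$ ball of radius $\delta$. D\'iaz and Golin found the order of the expected number of maxima among $n$ samples from this distribution, for every $\delta\ge0$, when $p,q\in\{1,2,\infty\}$ and when $p=\infty$, $q\ge1$. Their proof evaluates the density region by region and builds a separate decomposition of the support for each pair of balls.

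We give a short, self-contained proof of their whole theorem, without evaluating the density. One upper bound and one lower bound reduce the problem to the areas of caps of the two balls. All of the exponents come from three caps: the side of a square, the corner of a square, and a segment of a disc.
\end{abstract}

\section{Introduction}

The maximal points of a set, also known as its Pareto points or its skyline, are those that cannot be improved in one coordinate without a loss in the other.

\begin{Definition}
Write $u.x$ and $u.y$ for the coordinates of $u\in\Re^2$, and $u\ge v$ if $u.x\ge v.x$ and $u.y\ge v.y$. A point $v$ of a finite set $S$ is \emph{maximal} if no other $u\in S$ has $u\ge v$.
\end{Definition}

Let $M_n$ be the number of maximal points among $n$ independent samples from a planar distribution. Two cases are classical.
\begin{itemize}
\item If the coordinates are independent and continuous, then $\EMN$ is the harmonic number $H_n\sim\ln n$; see, e.g., \cite{BKST}.
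\item If the distribution is uniform on a convex region, then $\EMN$ is either $\Theta(\sqrt n)$ or $O(\ln n)$, according to the shape of the region \cite{Golin}. For limit laws see \cite{BHLT}.
\end{itemize}

D\'iaz and Golin \cite{DG18,DG19} asked what happens when a uniform point of an $L_p$ ball is observed with a uniform $L_q$ error of size $\delta$. (Maxima and convex hulls of other perturbed point sets are studied in \cite{DS,DGGT,CY}.) The density now decays to zero at the boundary of its support, which is where the maxima are. Their answer is Theorem~\ref{thm:main} below, and we know of no proof of it other than theirs. For each pair of balls, \cite{DG18} derives piecewise estimates of the distribution, cuts the support into strips or wedges, and applies a sweep lemma to each piece. Very small and very large $\delta$ are handled separately.

Our proof rests on two facts. First, a point of the Minkowski sum that is near a supporting line can only be the sum of two points near the parallel supporting lines of the two balls. This bounds the density by the area of a cap. Second, by convexity, the expected number of maxima per unit area at $v$ is at most $16$ divided by the area of the region that dominates $v$, however the density behaves there. No strips, wedges or sweeps are needed, and the extreme values of $\delta$ are covered by the same computation as the others.

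Several ingredients are borrowed. The integral formula (\ref{eq:EM}) is standard; see, e.g., \cite{Dwyer,FS}. Studying a random sample through caps at the scale of probability $1/n$ is the method of B\'ar\'any and Larman \cite{BL} for convex hulls, extended to other measures in \cite{BFGHR,Pafis}. The inclusion used in Lemma~\ref{lem:mid} is the usual first step in showing that the square root of the overlap area of two convex bodies is concave; see \cite{BBL}. From \cite{DG18} we take the scaling symmetry and two ideas for $p=\infty$: the logarithm comes from independence along the sides of the square, and the density near its corner can be compared with the area of the dominating region. That paper also compares the measure of this region with its area times the density, case by case. Lemma~\ref{lem:mid} obtains the direction that we need in general. No result of these papers is assumed below.

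\section{Definitions and Results}

\begin{Definition}
For $p\in[1,\infty]$ let $B_p$ be the unit $L_p$ ball in the plane. Set
$$K=B_p,\qquad L=\delta B_q,\qquad D=K+L=\{u+w: u\in K,\ w\in L\}.$$
Let $U$ and $W$ be independent uniform points of $K$ and $L$. Then $\Ballpq pq$ is the distribution of $Z=U+W$.
\end{Definition}

Throughout, implied constants depend only on $p$ and $q$, and $n$ exceeds a threshold that depends only on $p$ and $q$. In particular, $\delta$ may be any function of $n$.

\begin{Theorem}[D\'iaz and Golin]\label{thm:main}
For $n$ independent points from $\Ballpq pq$, $\EMN$ is $\Theta(\cdot)$ of the entry in the following table. In row (iv), $q\in[1,\infty)$ is arbitrary.
$$\small\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|c||c|c|c||c|}
\hline
 & & 0\le\delta\le\frac1{\sqrt n} & \frac1{\sqrt n}\le\delta\le\sqrt n & \sqrt n\le\delta & \delta=1\\ \hline\hline
(i) & \Ballpq\infty\infty & \ln n & \ln n & \ln n & \ln n\\ \hline
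(ii) & \Ballpq11 & \sqrt n & n^{1/3}\max(\delta,1/\delta)^{1/3} & \sqrt n & n^{1/3}\\ \hline
(iii) & \Ballpq22 & \sqrt n & n^{2/7}\max(\delta,1/\delta)^{3/7} & \sqrt n & n^{2/7}\\ \hline
(iv) & \Ballpq\infty q & \ln n & \ln n+\sqrt\delta\,n^{1/4} & \sqrt n & n^{1/4}\\ \hline
(v) & \Ballpq12 & \sqrt n &
\begin{array}{ll} n^{2/7}\delta^{-3/7} & \mbox{if }\delta\le n^{1/26}\\ \sqrt\delta\,n^{1/4} & \mbox{if }\delta\ge n^{1/26}\end{array}
 & \sqrt n & n^{2/7}\\ \hline
\end{array}
$$
\end{Theorem}

\noindent\emph{Observations.}
\begin{itemize}
\item Dividing all points by $\delta$ preserves maximality and turns $\Ballpq pq$ into $\Ball q+\frac1\delta\Ball p$. So the table covers all pairs $p,q\in\{1,2,\infty\}$, and in rows (ii) and (iii) we may assume $\delta\le1$.
\item We may assume $\delta>0$. Indeed, the unperturbed points almost surely have no equal coordinates, so sufficiently small noise does not change $M_n$. By bounded convergence, bounds that are uniform in $\delta>0$ extend to $\delta=0$.
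\end{itemize}

\section{Basic Lemmas}

The lemmas of this section hold for all $p,q\in[1,\infty]$. Their proofs are in Section~\ref{sec:proofs}.

Put $\kappa=\Area(K)\,\Area(L)=\Theta(\delta^2)$. The density of $Z$ is
\begin{equation}\label{eq:f}
f(v)=\frac{\Area(L\cap(v-K))}\kappa=\frac{\Area(K\cap(v-L))}\kappa .
\end{equation}

\begin{Definition}
For $v\in D$ set
$$P(v)=\{u\in D:u\ge v\},\qquad F(v)=\int_{P(v)}f,\qquad I(v)=nf(v)(1-F(v))^{n-1}.$$
\end{Definition}

A sample point at $v$ is maximal when the other $n-1$ points miss $P(v)$. Therefore
\begin{equation}\label{eq:EM}
\EMN=n\,\EXP{(1-F(Z))^{n-1}}=\int_D I .
\end{equation}

\begin{Definition}
Let $C$ be a convex body and $\nu$ a unit vector. The \emph{depth} of $u\in C$ is $d_C(u,\nu)=\max_{z\in C}\langle z-u,\nu\rangle$. The points of depth at most $t$ form a \emph{cap}, whose area is denoted by $A_C(\nu,t)$. For $C\in\{K,L\}$, the \emph{critical depth} $t_C(\nu)$ is the unique $t>0$ with
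\begin{equation}\label{eq:crit}
n\,t^2A_C(\nu,t)=\kappa .
\end{equation}
\end{Definition}

Depths add: if $u\in K$ and $w\in L$, then $d_D(u+w,\nu)=d_K(u,\nu)+d_L(w,\nu)$.

\begin{Lemma}[Caps]\label{lem:cap}
Let $C\in\{K,L\}$ and $\lambda\ge1$.
\begin{itemize}
\item[(a)] $A_C(\nu,\lambda t)\le\lambda^2A_C(\nu,t)$ for all $t>0$.
\item[(b)] If $v\in D$ and $d_D(v,\nu)\le\lambda t_C(\nu)$, then $nf(v)\le\lambda^2/t_C(\nu)^2$.
\end{itemize}
\end{Lemma}

\begin{Lemma}[Midpoint]\label{lem:mid}
For every $v\in D$, $\ I(v)\,\Area(P(v))\le16$.
\end{Lemma}

Let $b(v)$ be the vertical distance from $v\in D$ to the upper boundary of $D$.

\begin{Lemma}[Column]\label{lem:col}
Let $R\subseteq D$ be symmetric about the line $y=x$, and let $J$ be its projection on the $x$-axis. Suppose that $t:J\to(0,\infty)$ satisfies $I(v)\le1/t(v.x)^2$ for all $v\in R$ with $b(v)\le t(v.x)$. Then
$$\int_RI\le66\int_J\frac{dx}{t(x)} .$$
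\end{Lemma}

\begin{Corollary}[Upper Bound]\label{cor:ub}
With $ds$ denoting arc length and $\nu$ the outer unit normal,
$$\EMN\le66\int_{\partial D}\frac{ds}{\max(t_K(\nu),t_L(\nu))} .$$
\end{Corollary}

\begin{Lemma}[Lower Bound]\label{lem:lb}\
\begin{itemize}
\item[(a)] Let $p<\infty$. If $t_L(\nu)\le t$ for every outer unit normal $\nu$ of $K$ at a point of the open first quadrant, then $\EMN=\Omega(1/t)$.
\item[(b)] Let $q<\infty$. If $t_K(\nu)\le t$ for every outer unit normal $\nu$ of $L$ at a point of the open first quadrant, then $\EMN=\Omega(\delta/t)$.
\end{itemize}
\end{Lemma}

\section{The General Approach}

As a simple example, take $\Ball2+\Ball2$. A small cap of the unit disc has area $\Theta(t^{3/2})$. So (\ref{eq:crit}) reads $nt^{7/2}=\Theta(1)$, and the critical depth is $\Theta(n^{-2/7})$ in every direction. Corollary~\ref{cor:ub} and Lemma~\ref{lem:lb} give $\EMN=\Theta(n^{2/7})$ at once.

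The general case has the same two steps: solve (\ref{eq:crit}), and substitute the solution into the two bounds. Three kinds of cap occur, and they produce the quantities
\begin{gather*}
\Nside=\min\left(\sqrt n,\ n^{1/3}\delta^{-1/3}\right),\qquad
\Ndisc=\min\left(\sqrt n,\ n^{2/7}\delta^{-3/7}\right),\\
\Ncorner=\min\left(\sqrt n,\ \sqrt\delta\,n^{1/4}\right).
\end{gather*}
The first two equal $\sqrt n$ exactly when $\delta\le1/\sqrt n$, and the third does exactly when $\delta\ge\sqrt n$. The only further argument is for $p=\infty$, where the axis-parallel sides of $K$ contribute a logarithm and are treated directly.

\section{Proofs of Basic Lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
(a) Shrink the larger cap by the factor $1/\lambda$ towards a point of $C$ of depth $0$. By convexity, the image lies in the smaller cap.

(b) Write $t=t_C(\nu)$. Depths are nonnegative and add, so whenever $v=u+w$ with $u\in K$ and $w\in L$, both $u$ and $w$ have depth at most $\lambda t$. By (\ref{eq:f}), part (a) and (\ref{eq:crit}),
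$$\kappa f(v)\le A_C(\nu,\lambda t)\le\lambda^2A_C(\nu,t)=\frac{\lambda^2\kappa}{nt^2}.$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mid}]
Let $z\in P(v)$ and write $z=z_K+z_L$ with $z_K\in K$, $z_L\in L$. Put $m=(v+z)/2$. If $w\in L$ and $v-w\in K$, then by convexity
$$\frac{w+z_L}2\in L\qquad\mbox{and}\qquad m-\frac{w+z_L}2=\frac{(v-w)+z_K}2\in K .$$
So $L\cap(m-K)$ contains a half-size copy of $L\cap(v-K)$, and $f(m)\ge f(v)/4$. As $z$ ranges over the convex set $P(v)$, the midpoints $m$ fill a half-size copy of $P(v)$ inside $P(v)$. Hence $F(v)\ge f(v)\Area(P(v))/16$, and
$$I(v)\Area(P(v))\le16\,nF(v)(1-F(v))^{n-1}\le16,$$
because $nF(v)(1-F(v))^{n-1}$ is the probability that exactly one sample point falls in $P(v)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:col}]
Let $a(v)$ be the horizontal distance from $v$ to the right boundary of $D$. Reflection in $y=x$ preserves $R$ and $I$ and exchanges $a$ and $b$. So $\int_RI$ is at most twice the integral over the part of $R$ where $b\le a$.

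On that part $I\le32/b^2$ by Lemma~\ref{lem:mid}, since $P(v)$ contains a right triangle with legs $a(v)$ and $b(v)$. The vertical line with abscissa $x$ therefore contributes at most
$$\int_0^{t(x)}\frac{db}{t(x)^2}+\int_{t(x)}^\infty\frac{32\,db}{b^2}=\frac{33}{t(x)} .$$
Now integrate over $x\in J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ub}]
Let $\nu$ be an outer unit normal at the highest point of $D$ with abscissa $x$, and put $t(x)=\max(t_K(\nu),t_L(\nu))$. If $v.x=x$ and $b(v)\le t(x)$, then $d_D(v,\nu)\le b(v)\le t(x)$, so $I(v)\le nf(v)\le1/t(x)^2$ by Lemma~\ref{lem:cap}(b). Apply Lemma~\ref{lem:col} with $R=D$, and use $dx\le ds$ on the upper boundary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lb}]
We allow $K=rB_p$ with any $r>0$, and prove (a) with the conclusion $\Omega(r/t)$. Exchanging the roles of $K$ and $L$ then gives (b). Since $M_n\ge1$, we may assume $t\le r$.

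Write $U=\rho z$ with $z\in\partial K$ and $0\le\rho\le1$. Then $\rho$ and $z$ are independent, and $\rho^2$ is uniform on $[0,1]$. With probability $\Omega(1)$, $z$ lies on the arc where $z.x>0$ and $\frac12\le z.y/z.x\le2$. Condition on such a $z$. The outer unit normal $\nu=(\nu_1,\nu_2)$ at $z$ is parallel to $((z.x)^{p-1},(z.y)^{p-1})$, so $\nu_1\nu_2\ge2^{-p}$.

Put $\tau=t_L(\nu)\le t$, and let $G$ be the event that $\rho\ge1-\tau/r$ and $d_L(W,\nu)\le\tau$. By (\ref{eq:crit}) and $\Area(K)\ge2r^2$,
$$\Pr(G\mid z)\ge\frac\tau r\cdot\frac{A_L(\nu,\tau)}{\Area(L)}=\frac{\Area(K)}{nr\tau}\ge\frac{2r}{nt} .$$

On $G$ we have $d_K(U,\nu)=(1-\rho)\langle z,\nu\rangle\le2\tau$, and so $d_D(Z,\nu)\le3\tau$. Thus $P(Z)$ lies in a right triangle with legs $3\tau/\nu_1$ and $3\tau/\nu_2$, and all points of $P(Z)$ have depth at most $3\tau$. Lemma~\ref{lem:cap}(b) gives
$$nF(Z)\le\frac{9\tau^2}{2\nu_1\nu_2}\cdot\frac9{\tau^2}=O(1).$$
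Hence $(1-F(Z))^{n-1}=\Omega(1)$ on an event of probability $\Omega(r/(nt))$, and (\ref{eq:EM}) completes the proof.
\end{proof}

\section{Analysis of $\Ballpq11$}

Assume $\delta\le1$. If $\nu$ is normal to a side of the square $L=\delta B_1$, the caps are rectangles and $A_L(\nu,t)=\min(\sqrt2\,\delta t,\,2\delta^2)$. So (\ref{eq:crit}) becomes $n\min(\delta t^3,\delta^2t^2)=\Theta(\delta^2)$, which gives
$$1/t_L(\nu)=\Theta(\Nside).$$
The sides of $K$ and of $D=(1+\delta)B_1$ are parallel to those of $L$, and $\partial D$ has length $O(1)$. Corollary~\ref{cor:ub} and Lemma~\ref{lem:lb}(a) yield $\EMN=\Theta(\Nside)$. With scaling, this is row (ii).

\section{Analysis of $\Ballpq22$}

A cap of the disc $L=\delta B_2$ with depth $t\le\delta$ has a chord of length $2\sqrt{t(2\delta-t)}$. Its area lies between that of the triangle and that of the rectangle with this base and height $t$. A deeper cap has area $\Theta(\delta^2)$. So $A_L(\nu,t)=\Theta(\min(\delta^{1/2}t^{3/2},\delta^2))$, and (\ref{eq:crit}) becomes $n\min(\delta^{1/2}t^{7/2},\delta^2t^2)=\Theta(\delta^2)$. For every $p$, $\delta$ and $\nu$ this gives
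\begin{equation}\label{eq:disc}
1/t_L(\nu)=\Theta(\Ndisc).
\end{equation}
Now let $p=2$ and $\delta\le1$. Then $\partial D$ has length $O(1)$, so Corollary~\ref{cor:ub} and Lemma~\ref{lem:lb}(a) yield $\EMN=\Theta(\Ndisc)$. With scaling, this is row (iii).

\section{Analysis of $\Ballpq12$}\label{sec:12}

Here we also need the caps at a corner of a square.

\begin{Lemma}\label{lem:corner}
Let $p\in\{1,\infty\}$.
\begin{itemize}
\item[(a)] For every $\nu$, $\ \delta/t_K(\nu)=\Omega(\Ncorner)$.
\item[(b)] If $\nu$ makes an angle $\theta\in(0,\pi/2)$ with the normal of a side of $K$, then $\delta/t_K(\nu)=O\left(\Ncorner\,(\sin2\theta)^{-1/4}\right)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $t=t_K(\nu)$, and note that $\delta/\Ncorner=\max(\sqrt\delta\,n^{-1/4},\,\delta/\sqrt n)$.

(a) The cap of depth $3$ is all of $K$, so $A_K(\nu,t)=\Omega(\min(t^2,1))$ by Lemma~\ref{lem:cap}(a). Then (\ref{eq:crit}) gives $n\min(t^4,t^2)=O(\delta^2)$, that is, $t=O(\delta/\Ncorner)$.

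(b) The cap lies in a right triangle with legs $t/\cos\theta$ and $t/\sin\theta$, so $A_K(\nu,t)\le\min(t^2/\sin2\theta,\,4)$. Then (\ref{eq:crit}) gives both $nt^4=\Omega(\delta^2\sin2\theta)$ and $nt^2=\Omega(\delta^2)$. Hence $t=\Omega\left((\sin2\theta)^{1/4}\,\delta/\Ncorner\right)$.
\end{proof}

Let $p=1$, $q=2$ and $\delta>0$. The boundary of $D$ consists of four segments of length $\sqrt2$ and four quarter circles of radius $\delta$. Along each quarter circle, $\theta$ runs from $0$ to $\pi/2$. In Corollary~\ref{cor:ub}, use (\ref{eq:disc}) on the segments and Lemma~\ref{lem:corner}(b) on the arcs:
$$\EMN=O\left(\Ndisc+\Ncorner\int_0^{\pi/2}\frac{d\theta}{(\sin2\theta)^{1/4}}\right)=O(\Ndisc+\Ncorner).$$
Conversely, Lemma~\ref{lem:lb}(a) with (\ref{eq:disc}) gives $\EMN=\Omega(\Ndisc)$, and Lemma~\ref{lem:lb}(b) with Lemma~\ref{lem:corner}(a) gives $\EMN=\Omega(\Ncorner)$.

So $\EMN=\Theta(\Ndisc+\Ncorner)$. This is row (v), since $n^{2/7}\delta^{-3/7}\ge\sqrt\delta\,n^{1/4}$ exactly when $\delta\le n^{1/26}$.

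\section{Analysis of $\Ballpq\infty q$}

Now $K=[-1,1]^2$. We use the identity, valid for $0\le\varepsilon\le1$,
\begin{equation}\label{eq:harm}
\int_\varepsilon^1\!\!\int_0^1n(1-s\eta)^{n-1}\,d\eta\,ds=\int_\varepsilon^1\sum_{k=0}^{n-1}(1-s)^k\,ds=\sum_{k=1}^n\frac{(1-\varepsilon)^k}k .
\end{equation}
If $q=\infty$, the coordinates of $Z$ are independent and continuous, so $F(Z)$ is a product of two independent uniform variables on $[0,1]$. By (\ref{eq:EM}) and (\ref{eq:harm}), $\EMN=H_n$. This is row (i).

Let $q<\infty$ and $\delta>0$. We separate the corner $R=D\cap[1-3\delta,1+\delta]^2$ from the rest of $D$.

\begin{Lemma}\label{lem:log}
We have $\int_{D\setminus R}I\le2H_n$. Moreover, if $\delta\le n^{-1/4}$, then $\EMN=\Omega(\ln n)$.
\end{Lemma}

\begin{proof}
Let $Z'=U'+W'$ be an independent copy of $Z=U+W$, and set
$$\xi=\frac{1-U.x}2,\qquad\xi'=\frac{1-U'.x}2,\qquad\eta=\Pr(Z'.y\ge Z.y\mid Z).$$
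Because $K$ is an axis-parallel square, $U.x$ is independent of $Z.y$. So $\xi$ and $\eta$ are independent and uniform on $[0,1]$, and $\xi'$ is independent of $Z'.y$. Since $|W'.x-W.x|\le2\delta$,
$$\xi'\le\xi-\delta\quad\Longrightarrow\quad Z'.x\ge Z.x\quad\Longrightarrow\quad\xi'\le\xi+\delta .$$
Intersecting these events with $Z'.y\ge Z.y$ and taking probabilities given $(U,W)$, we get
\begin{equation}\label{eq:sandwich}
(\xi-\delta)\,\eta\le F(Z)\le(\xi+\delta)\,\eta .
\end{equation}

If $Z\notin R$, then one coordinate of $U$ is less than $1-2\delta$; for the first coordinate this says $\xi>\delta$. By symmetry, (\ref{eq:sandwich}), and (\ref{eq:harm}) with $s=\xi-\delta$,
$$\int_{D\setminus R}I\le2n\,\EXP{(1-F(Z))^{n-1}\,\mathbf 1_{\xi>\delta}}\le2H_n .$$

Now let $\delta\le n^{-1/4}$ and $m=\lfloor n^{1/4}\rfloor$. Restrict (\ref{eq:EM}) to $\xi\le1-\delta$, and use (\ref{eq:sandwich}) and (\ref{eq:harm}) with $s=\xi+\delta$:
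$$\EMN\ge\sum_{k=1}^n\frac{(1-\delta)^k}k\ge\sum_{k=1}^m\frac{1-k\delta}k\ge H_m-1=\Omega(\ln n).$$
\end{proof}

\begin{Lemma}\label{lem:box}
$\int_RI=O(\Ncorner)$.
\end{Lemma}

\begin{proof}
If $w\in L\cap(v-K)$, then $w+(1,1)$ lies in $D$ and is $\ge v$. So $P(v)$ contains a translate of $L\cap(v-K)$, and $\kappa f(v)\le\Area(P(v))$. By Lemma~\ref{lem:mid},
$$I(v)^2\le nf(v)\,I(v)\le\frac n\kappa\,\Area(P(v))\,I(v)\le\frac{16n}\kappa .$$
Also $I(v)\le nf(v)\le n/\Area(L)$ by (\ref{eq:f}). Together these give
$$I(v)=O\left(\min\left(\sqrt n/\delta,\ n/\delta^2\right)\right)=O\left((\Ncorner/\delta)^2\right).$$
So Lemma~\ref{lem:col} applies with a constant function $t=\Theta(\delta/\Ncorner)$, and $J$ has length at most $4\delta$.
\end{proof}

Lemmas~\ref{lem:log} and~\ref{lem:box} show that $\EMN=O(\ln n+\Ncorner)$. Lemma~\ref{lem:lb}(b) with Lemma~\ref{lem:corner}(a) gives $\EMN=\Omega(\Ncorner)$. Finally, $\EMN=\Omega(\ln n)$: for $\delta\le n^{-1/4}$ this is Lemma~\ref{lem:log}, and otherwise $\Ncorner\ge n^{1/8}$.

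So $\EMN=\Theta(\ln n+\Ncorner)$. This is row (iv), since $\Ncorner\le1$ for $\delta\le1/\sqrt n$. The proof of Theorem~\ref{thm:main} is complete.

\section{Conclusion}

Apart from the logarithm, every entry of Theorem~\ref{thm:main} is a boundary length of one ball divided by a critical depth of the other. In particular, the change of regime at $\delta=n^{1/26}$ in row (v) is the point where the rounded corners of $D$ overtake its straight sides. We close with two remarks.

\begin{itemize}
\item Section~\ref{sec:12} uses only two special properties of the disc $L$: estimate (\ref{eq:disc}) in the four diagonal directions, and $\int_{\partial L}(\sin2\theta)^{-1/4}\,ds=O(\delta)$. Both hold for every $1<q<\infty$, because $\partial B_q$ has a diagonal normal at just four points, and is smooth with positive curvature near them. So row (v) also describes $\Ballpq1q$ for all such $q$.

\item We have not treated general pairs $1<p,q<\infty$, or higher dimensions, both of which are asked about in \cite{DG18}. The basic lemmas apply to all planar pairs, but Corollary~\ref{cor:ub} may be wasteful near the axes, where $P(v)$ is long and thin.
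\end{itemize}

\end{document}
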